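\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DomEnum}{\textsc{Dom-Enum}}
\newcommand{\TransEnum}{\textsc{Trans-Enum}}
\DeclareMathOperator{\poly}{poly}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The complexity of enumerating\\ minimal dominating sets in $K_t$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonamy, Defrain, Heinrich, Pilipczuk and Raymond showed that the $Q$ minimal dominating sets of an $n$-vertex $K_t$-free graph can be listed in time $(nQ)^{O(2^t)}$, and asked whether polynomial delay is possible. We prove that for large $t$ it is not, unless satisfiability of CNF formulas with polynomially many clauses of unbounded width can be decided in subexponential time. Under the same assumption, the exponent of $Q$ has to be $\Omega(\log t/\log\log t)$, and only finitely many graphs $H$ allow polynomial delay in $H$-free graphs. On the algorithmic side, we lower the exponent of $Q$ from $2^t$ to $t-1$.
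\end{abstract}

\section{Introduction}\label{sec:intro}

An algorithm that lists all solutions of a problem may have exponentially many of them to produce, so its efficiency is measured against the size of its output. Two standards are common~\cite{JYP}. An \emph{output-polynomial} algorithm has a total running time that is polynomial in the input size and the number of solutions. A \emph{polynomial delay} algorithm produces each new solution in time polynomial in the input size alone, so its total time is linear in the number of solutions.

This paper is about \DomEnum{}, the problem of listing the inclusion-wise minimal dominating sets of a graph. Throughout, $n$ is the number of vertices and $Q$ is the number of minimal dominating sets. Kant\'e, Limouzy, Mary and Nourine~\cite{KLMN} proved that, already in co-bipartite graphs, \DomEnum{} is equivalent to \TransEnum{}, the problem of listing the minimal transversals of a hypergraph. The latter can be solved in output quasi-polynomial time~\cite{FK,Dual26}. Kobayashi, Kurita and Wasa~\cite{KKW} recently gave a conditional quasi-polynomial lower bound for it, and Mary~\cite{Mary} adapted their reduction to show that polynomial delay is unlikely even for hyperedges of size at most four.

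Better algorithms exist in restricted classes. For instance, polynomial delay is achievable in graphs of bounded degeneracy~\cite{EGM} and in chordal graphs~\cite{KLMNU}. Bonamy, Defrain, Heinrich, Pilipczuk and Raymond~\cite{BDHPR} studied the classes defined by one forbidden induced subgraph. For every fixed $t$, they solved \DomEnum{} in $K_t$-free graphs in time $O(n^{2^{t+1}}Q^{2^t})$, and they derived an output-polynomial algorithm for $(K_t+K_2)$-free graphs. They asked how far these running times can be improved, and in particular whether polynomial delay can be reached.

We answer the last question in the negative for all large $t$. Some assumption is needed, since backtracking has polynomial delay on all graphs if $\mathsf{P}=\mathsf{NP}$. The lower bounds of~\cite{KKW,Mary} are stated under the Exponential Time Hypothesis or its strong form~\cite{IP}. We use neither, because subexponential algorithms for 3-SAT have since been announced (see~\cite{OpenAI,SH}). Our assumption concerns formulas whose clauses have \emph{unbounded} width.

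\begin{hypothesis}\label{hyp}
There are an integer $c\geq1$ and a real $\delta>0$ such that no algorithm decides the satisfiability of CNF formulas with $s$ variables and at most $s^c$ clauses in time $O(2^{\delta s})$.
\end{hypothesis}

To our knowledge, not even time $O(1.99^s)$ has been achieved for such formulas. Hypothesis~\ref{hyp} also holds if the $k\times k$ \textsc{Clique} problem of~\cite{LMS} requires time $k^{\Omega(k)}$. Indeed, this problem asks for a clique meeting each of $k$ given sets of $k$ vertices, which can be expressed with $k\lceil\log k\rceil$ variables and $O(k^4)$ clauses. Here is the main theorem.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp}. There is $\gamma>0$ such that, for every sufficiently large $t$, no algorithm solves \DomEnum{} in $K_t$-free graphs in total time
\[
O\big(2^{n^{1/t}}\cdot Q^{\gamma\log t/\log\log t}\big).
\]
In particular, there is no polynomial delay algorithm in this class.
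\end{theorem}

The theorem puts no restriction on space, and it allows a different algorithm for each $t$. It excludes a total time of $n^{f(t)}Q^{O(1)}$ for every function $f$, and therefore also fixed-parameter tractability with respect to the clique number. The same bound holds for any large forbidden graph.

\begin{corollary}\label{cor:H}
Assume Hypothesis~\ref{hyp}. For every sufficiently large $t$ and every graph $H$ on at least $2t-1$ vertices, the lower bound of Theorem~\ref{thm:main} holds in $H$-free graphs. Hence \DomEnum{} in $H$-free graphs admits a polynomial delay algorithm for only finitely many graphs $H$.
\end{corollary}

So the exponent of $Q$ has to grow with $t$. Our second result, which is unconditional, shows that linear growth is enough.

\begin{theorem}\label{thm:algo}
For every $t\geq2$, \DomEnum{} can be solved in $(K_t+K_2)$-free graphs, and thus in $K_t$-free graphs, in time $(nQ)^{t-1}\cdot\poly(n)$ and space $\poly(n)$. The algorithm and the two polynomials do not depend on $t$.
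\end{theorem}

The proof of Theorem~\ref{thm:main} starts by encoding a formula as a hypergraph with few minimal transversals. This step follows~\cite{KKW,Mary}. The difficulty is to pass from the hypergraph to a graph. The reduction of~\cite{KLMN} does so by turning both sides of the incidence graph into cliques, and these two large cliques are what keeps the number of minimal dominating sets small. We replace them with Ramsey graphs, which have no large clique and yet only small minimal dominating sets. A dominating set can then cover a part of the hyperedges from within their own side, and the remaining hyperedges may have far more minimal transversals than the whole hypergraph. To prevent this, we arrange the hyperedges as the leaves of a tree of bounded depth and substitute Ramsey graphs into one another along this tree. What remains is then always a union of whole subtrees attached to few nodes, and we show that such a union has few minimal transversals.

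Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:algo} proves Theorem~\ref{thm:algo}. The hypergraph is built in Section~\ref{sec:hyper} and the graph in Section~\ref{sec:graph}. Theorem~\ref{thm:main} and Corollary~\ref{cor:H} are derived in Section~\ref{sec:lower}. Section~\ref{sec:limits} explains why our method does not reach small values of $t$, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Graphs are finite and simple. We write $G[A]$ for the subgraph induced by $A$, and $\omega(G)$ for the clique number of $G$. A graph is \emph{$H$-free} if it has no induced copy of $H$, and it is \emph{co-bipartite} if its vertex set is the union of two cliques. The graph $K_t+K_2$ is the disjoint union of $K_t$ and $K_2$. Logarithms are in base~2.

\paragraph{Domination.}
The open and closed neighborhoods of a vertex $v$ are $N(v)$ and $N[v]$, and $N[D]=\bigcup_{v\in D}N[v]$. A set $D\subseteq V(G)$ \emph{dominates} $A$ if $A\subseteq N[D]$. As in~\cite{BDHPR}, $\D(G,A)$ is the family of inclusion-wise minimal subsets of $V(G)$ that dominate $A$, and $\D(G)=\D(G,V(G))$. A \emph{private neighbor} of $x\in D$ is a vertex of $N[x]\setminus N[D\setminus\{x\}]$. A set that dominates $A$ belongs to $\D(G,A)$ exactly when each of its vertices has a private neighbor in $A$. We need one fact from~\cite{BDHPR}, whose proof we recall.

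\begin{lemma}[{\cite[Lemma~3.3]{BDHPR}}]\label{lem:mono}
For all $A,Y\subseteq V(G)$, we have $|\D(G,A\setminus N[Y])|\leq|\D(G,A)|$.
\end{lemma}

\begin{proof}
Given $X\in\D(G,A\setminus N[Y])$, pick $D\in\D(G,A)$ with $D\subseteq X\cup Y$. Each vertex of $X$ has a private neighbor in $A\setminus N[Y]$, so it lies in $D$ and not in $Y$. Thus $X=D\setminus Y$, and the map $X\mapsto D$ is injective.
\end{proof}

\paragraph{Enumeration and formulas.}
The \emph{total time} of an enumeration algorithm is the time until it halts. A bound on its \emph{delay} applies before the first output, between consecutive outputs, and after the last one. Polynomial delay for \DomEnum{} therefore implies total time $Q\cdot\poly(n)$. A \emph{formula} is a CNF formula with at least one clause and no empty clause; the excluded cases are trivial to decide.

\section{Ordered generation one vertex at a time}\label{sec:algo}

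The algorithm of~\cite{BDHPR} adds a whole neighborhood at a time to the set that must be dominated, and it calls itself recursively to do so. We use the same decomposition only to fix an order on the vertices, and then add the vertices one by one.

For $A\subseteq V(G)$, define an ordering $\sigma(A)$ of $A$ as follows. If $A=\emptyset$, it is empty. Otherwise, let $v$ be the vertex of $A$ with the smallest index, and let $\sigma(A)$ be the concatenation
\[
\sigma(A\setminus N[v]),\quad v,\quad \sigma(A\cap N(v)).
\]
This ordering can be computed in polynomial time. We identify its prefixes with their vertex sets.

\begin{lemma}\label{lem:prefix}
Let $S\subseteq A\subseteq V(G)$ and let $P$ be a prefix of $\sigma(A)$. Then
\[
|\D(G,S\cap P)|\leq\big(n\cdot|\D(G,S)|\big)^{\omega(G[A])}.
\]
\end{lemma}

\begin{proof}
We use induction on $|A|$. For $A=\emptyset$, both sides equal~1. Otherwise, let $v$ be as above, and set $A_0=A\setminus N[v]$, $A_1=A\cap N(v)$, $\omega=\omega(G[A])$ and $M=|\D(G,S)|$. Lemma~\ref{lem:mono} gives $|\D(G,S\cap A_0)|\leq M$. If $P\subseteq A_0$, we conclude by applying the induction hypothesis to $S\cap A_0\subseteq A_0$.

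Suppose now that $P=A_0\cup\{v\}\cup P_1$, where $P_1$ is a prefix of $\sigma(A_1)$, and let $D\in\D(G,S\cap P)$. Form a set $Y\subseteq D$ by taking a member of $\D(G,S\cap A_0)$ and, if $v\in S$, adding a vertex that dominates $v$. Over all choices of $D$, at most $nM$ sets $Y$ arise. Let $S_1=S\setminus N[Y]$. Then $S_1\subseteq A_1$, and $|\D(G,S_1)|\leq M$ by Lemma~\ref{lem:mono}. The set $D$ contains some $D_1\in\D(G,S_1\cap P_1)$, and $D=Y\cup D_1$ by minimality. Since $\omega(G[A_1])\leq\omega-1$, the induction hypothesis leaves at most $(nM)^{\omega-1}$ choices of $D_1$ for each $Y$.
\end{proof}

It remains to run Berge's multiplication algorithm along this ordering, in its depth-first form~\cite{KS,MU}.

\begin{theorem}\label{thm:bicolored}
Given $G$ and $A\subseteq V(G)$, the family $\D(G,A)$ can be enumerated in time $(n\cdot|\D(G,A)|)^{\omega(G[A])}\cdot\poly(n)$ and space $\poly(n)$.
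\end{theorem}

\begin{proof}
Let $\sigma(A)=(a_1,\dots,a_p)$ and $P_i=\{a_1,\dots,a_i\}$. Consider $D\in\D(G,P_{i+1})$. At most one vertex of $D$ has $a_{i+1}$ as a private neighbor, so at most one has no private neighbor in $P_i$. Removing this vertex, if it exists, gives a set $D^*\in\D(G,P_i)$. We declare $(D^*,i)$ to be the parent of $(D,i+1)$.

This defines a tree with root $(\emptyset,0)$, whose nodes at depth $p$ correspond to $\D(G,A)$. The children of $(D^*,i)$ are found in polynomial time by testing $D^*$ and the sets $D^*\cup\{w\}$ with $w\notin D^*$. A depth-first search thus needs polynomial space and polynomial time per node. Lemma~\ref{lem:prefix} with $S=A$ bounds the number of nodes at each depth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We split the solutions as in~\cite[Theorem~6.1]{BDHPR}. Those that induce no edge are the maximal independent sets, which can be listed with polynomial delay and space~\cite{TIAS}. If $D\in\D(G)$ contains both ends of an edge $uv$, then $D\setminus\{u,v\}\in\D(G,A_{uv})$, where $A_{uv}=V(G)\setminus N[\{u,v\}]$. The graph $G[A_{uv}]$ is $K_t$-free, and $|\D(G,A_{uv})|\leq Q$ by Lemma~\ref{lem:mono}.

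Fix an order on the edges. For each edge $uv$, we enumerate the sets $X\in\D(G,A_{uv})$ using Theorem~\ref{thm:bicolored}. We output $X\cup\{u,v\}$ if it belongs to $\D(G)$ and $uv$ is the first edge that it induces. Each solution is output exactly once.
\end{proof}

\section{From formulas to hypergraphs}\label{sec:hyper}

In this section and the next one, we prove the following unconditional statement.

\begin{theorem}\label{thm:reduction}
Let $c\geq1$ and $d\geq2$ be fixed integers, and set
\[
r=4(cd+1)(d+2),\qquad t(c,d)=2d\,r^{d+2}.
\]
Given a formula $\varphi$ with $s$ variables and at most $s^c$ clauses, where $s$ is large enough, one can construct in time $2^{o(s)}$ a $K_{t(c,d)}$-free graph $G$ on at most $s^{r/2}$ vertices such that:
\begin{enumerate}[(i)]
\item given the list $\D(G)$, the satisfiability of $\varphi$ can be decided in time $|\D(G)|\cdot\poly(s)$;
\item if $\varphi$ is unsatisfiable, then $|\D(G)|\leq2^{2s/d+o(s)}$.
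\end{enumerate}
\end{theorem}

We fix $c$, $d$ and $\varphi$. Asymptotic notation refers to $s\to\infty$, and hidden constants may depend on $c$ and $d$.

The idea of labelling partial assignments with low-degree polynomials, and clauses with evaluation points, is due to Kobayashi, Kurita and Wasa~\cite{KKW}. Mary~\cite{Mary} observed that blocks of logarithmic size lead to a dual hypergraph of polynomial size with bounded hyperedges. We use a variant in which every hyperedge is attached to a single block. This will let us count transversals after some hyperedges have been deleted.

Let $\ell=\lceil c\log s\rceil$ and $q=2^\ell$, and let $\F$ be the field with $q$ elements, ordered arbitrarily. After repeating clauses, we may assume that $\varphi$ has exactly $q$ clauses, indexed by $\F$. Let $k=d\lceil s/(d^2\ell)\rceil$. We add $O(\log s)$ unused variables and split the variables into $k$ \emph{blocks} of size $d\ell$. We identify the $q^d$ assignments of a block with the set $\Sigma$ of polynomials over $\F$ of degree less than $d$. Let
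\[
V=\{1,\dots,k\}\times\Sigma,\qquad m=|V|=kq^d.
\]
Since $q\leq2s^c$ and $k=O(s/\log s)$, for large $s$ we have
\begin{equation}\label{eq:sizes}
m\leq s^{cd+1}\qquad\text{and}\qquad q^{2k}=2^{2s/d+O(\log s)}.
\end{equation}
For $u\in\F$, let $S_u$ be the set of pairs $(i,a)\in V$ such that assigning $a$ to block $i$ makes some literal of clause $u$ true. This set is not empty.

\begin{definition}
Let $i\in\{1,\dots,k\}$. The \emph{$i$-certificates} are the sets
\begin{align*}
A(i,a)&=\{(i,b)\mid b\in\Sigma,\ b\neq a\}&&\text{for }a\in\Sigma,\\
B(i,u,y)&=S_u\cup\{(i,b)\mid b\in\Sigma,\ b(u)\neq y\}&&\text{for }u,y\in\F.
\end{align*}
An \emph{$i$-test} is a sequence $\big((i,a),(i,b),x_1,\dots,x_z\big)$ of elements of $V$ such that $a\neq b$, the polynomial $a-b$ has exactly $z$ roots $u_1<\dots<u_z$ in $\F$, and $x_j\in B(i,u_j,a(u_j))$ for every $j$.
\end{definition}

Let $C$ be the set of all $i$-tests, over all $i$. The tests play the role of hyperedges on $V$. A set $X\subseteq V$ \emph{meets} a sequence if it contains one of its entries, and \emph{avoids} it otherwise. As $z\leq d-1$, a test has at most $d+1$ entries. Its length is determined by its first two entries, so no test is a proper prefix of another.

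\begin{lemma}\label{lem:cert}
Let $X\subseteq V$ and $i\in\{1,\dots,k\}$.
\begin{enumerate}[(i)]
\item If $X$ contains an $i$-certificate, then $X$ meets every $i$-test.
\item If $X$ contains no $i$-certificate and avoids a (possibly empty) prefix of an $i$-test, then this prefix extends to an $i$-test that $X$ avoids.
\end{enumerate}
In particular, $X$ meets every $i$-test if and only if it contains an $i$-certificate.
\end{lemma}

\begin{proof}
For (i), consider an $i$-test whose first two entries $(i,a)$ and $(i,b)$ lie outside $X$. Every set $A(i,\cdot)$ contains one of them, so the certificate contained in $X$ is some $B(i,u,y)$. It follows that $a(u)=b(u)=y$. Hence $u=u_j$ for some $j$, and $x_j\in B(i,u,y)\subseteq X$.

For (ii), we add entries one at a time. As $X$ contains no set $A(i,\cdot)$, there is a first entry $(i,a)$ outside $X$. At each later position, the allowed entries form an $i$-certificate, namely $A(i,a)$ or $B(i,u_j,a(u_j))$. So one of them lies outside $X$.
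\end{proof}

\begin{lemma}\label{lem:sat}
The following hold.
\begin{enumerate}[(i)]
\item The formula $\varphi$ is satisfiable if and only if some $X\subseteq V$ meets every test and contains none of the sets $S_u$.
\item If $\varphi$ is unsatisfiable and $X\subseteq V$ meets every test, then for every $i$ the set $X$ contains a certificate of the form $B(i,u,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $(a_1,\dots,a_k)$ satisfies $\varphi$, and let $X=\bigcup_iA(i,a_i)$. By Lemma~\ref{lem:cert}, $X$ meets every test. Each $S_u$ contains some pair $(i,a_i)$, so it is not contained in $X$.

Conversely, suppose that $X$ meets every test and contains no $S_u$. By Lemma~\ref{lem:cert}, it contains an $i$-certificate for every $i$, and this certificate must be of the form $A(i,a_i)$. Each $S_u$ has an element outside $X$, which can only be one of the pairs $(i,a_i)$. So $(a_1,\dots,a_k)$ satisfies $\varphi$. This proves~(i).

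In the setting of (ii), the set $X$ contains some $S_u$ by (i), and it contains an $i$-certificate for every $i$. If this certificate is $A(i,a)$, then $X$ also contains $B(i,u,a(u))$, which is a subset of $S_u\cup A(i,a)$.
\end{proof}

\section{From hypergraphs to \texorpdfstring{$K_t$}{Kt}-free graphs}\label{sec:graph}

We first construct the graphs that will stand in for cliques. The proof is the usual first moment argument for Ramsey graphs, derandomized by conditional expectations~\cite{AS}.

\begin{lemma}\label{lem:ramsey}
Let $r\geq2$ be fixed, let $m\geq2$, and set $\beta=9\lceil m^{2/r}\rceil\lceil\log m\rceil$. In time $m^{O(\beta)}$, one can construct a graph $R$ on $m$ vertices such that:
\begin{enumerate}[(i)]
\item $\omega(R)\leq r$;
\item if $U\subseteq V(R)$ and $\pi\colon U\to V(R)$ is an injection such that $w$ is not adjacent to $\pi(u)$ for any two distinct $u,w\in U$, then $|U|<\beta$.
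\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=\lceil m^{2/r}\rceil$ and $b=\beta/3=3P\lceil\log m\rceil$. Include each edge independently with probability $1/P$. The expected number of cliques of size $r+1$ is at most
\[
\frac{m^{r+1}}{(r+1)!}\,P^{-r(r+1)/2}\leq\frac16.
\]
The expected number of pairs of disjoint $b$-element sets with no edge between them is at most $m^{2b}e^{-b^2/P}\leq m^{-b}\leq1/2$. The sum of these two expectations is less than~1.

We decide the edges one by one, without ever increasing the conditional expectation of this sum. Each conditional expectation consists of at most $m^{r+1}+m^{2b}$ explicit rational terms, so this takes time $m^{O(\beta)}$. The resulting graph $R$ has no clique of size $r+1$, and it has an edge between any two disjoint $b$-element sets.

Suppose that $U$ and $\pi$ are as in (ii) and that $|U|\geq3b$. Take $W\subseteq U$ of size $b$. Then $\pi(U\setminus W)\setminus W$ has at least $b$ elements, and none of them has a neighbor in $W$. This is a contradiction.
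\end{proof}

Both properties are inherited by induced subgraphs. We apply the lemma with $r$ as in Theorem~\ref{thm:reduction} and $m=|V|$, and we identify the vertex set of $R$ with $V$. By~\eqref{eq:sizes} we have $m^{2/r}\leq s^{1/(2d+4)}$. Therefore $R$ is constructed in time $2^{o(s)}$, and
\begin{equation}\label{eq:kappa}
\kappa:=2d\,\beta^{d+2}=O\big(\sqrt{s}\,\log^{d+2}s\big).
\end{equation}

\paragraph{The tree of tests.}
Split the $k$ blocks into $d$ \emph{groups} of $k/d$ blocks each. We define a rooted tree as follows. The children of the root are the groups, and the children of a group are its blocks. Below block $i$ we place the non-empty prefixes of $i$-tests, where the parent of a prefix is obtained by deleting its last entry. Block $i$ itself stands for the empty prefix. The \emph{label} of a non-empty prefix is its last entry.

The leaves of this tree are exactly the tests. There are at most $d+2$ levels under the groups, and every node has at most $m$ children. We say that a test is \emph{below} a node if it is a leaf of the subtree rooted at this node. For each internal node $p$, we fix a graph $R_p$ on its children. At the root, $R_p$ is the complete graph on the $d$ groups. At every other node, $R_p$ is a copy of an induced subgraph of $R$ of the right order.

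\paragraph{The graph.}
Let $V'=\{v'\mid v\in V\}$ be a copy of $V$. The graph $G$ has vertex set $V\cup V'\cup C$ and exactly the following edges:
\begin{itemize}
\item the edges of $R$ on $V$;
\item for every $v\in V$, the edges from $v'$ to $v$ and to the neighbors of $v$ in $R$;
\item the edges from every test to its entries;
\item an edge between two distinct tests whenever they are below adjacent vertices of $R_p$, where $p$ is their lowest common ancestor.
\end{itemize}
Given $R$, this graph can be built in polynomial time. By~\eqref{eq:sizes}, its order is
\[
n\leq2m+km^{d+1}\leq3m^{d+2}\leq3s^{r/4}\leq s^{r/2}.
\]
The last rule has the following consequence.
\begin{quote}
$(\ast)$\quad A test that is not below a node $p$ is adjacent either to all the tests below $p$ or to none of them.
\end{quote}

\begin{lemma}\label{lem:free}
The graph $G$ is $K_{t(c,d)}$-free.
\end{lemma}

\begin{proof}
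Let $K$ be a clique of $G$. For each internal node $p$, the children of $p$ that have a test of $K$ below them form a clique of $R_p$. Hence $|K\cap C|\leq d\,r^{d+2}$. Moreover, $|K\cap V|\leq r$, and $|K\cap V'|\leq1$ because $V'$ is independent. The sum of these bounds is less than $2d\,r^{d+2}$.
\end{proof}

\begin{lemma}\label{lem:detect}
The formula $\varphi$ is satisfiable if and only if some $D\in\D(G)$ is disjoint from $C$ and contains none of the sets $S_u$.
\end{lemma}

\begin{proof}
If $D$ is such a set, then $D\cap V$ meets every test, and Lemma~\ref{lem:sat}(i) shows that $\varphi$ is satisfiable. Conversely, if $\varphi$ is satisfiable, let $X$ be given by the same lemma. The set $X\cup V'$ dominates $G$, and any minimal dominating set inside it has the required properties.
\end{proof}

We now come to the central step.

\begin{lemma}\label{lem:count}
If $\varphi$ is unsatisfiable, then $|\D(G)|\leq(m+1)^\beta\,(n+1)^\kappa\,4^\kappa\,q^{2k}$.
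\end{lemma}

\begin{proof}
Let $D\in\D(G)$, and write $X=D\cap V$ and $Y=D\cap C$. Choose $Z\in\D(G,V')$ with $Z\subseteq D$. We show that there are few possibilities for $Z$ and for $Y$, and then that there are few ways to complete them. All counts are taken over all choices of $D$.

\begin{claim}\label{cl:Z}
The set $Z$ is contained in $V\cup V'$ and dominates $V\cup V'$. There are at most $(m+1)^\beta$ possibilities for it.
\end{claim}

\begin{proof}
No test has a neighbor in $V'$, so $Z\subseteq V\cup V'$. Since $N[v']\subseteq N[v]$ for every $v\in V$, the set $Z$ also dominates $V$. As $V'$ is independent and $Z$ is minimal, $Z\cap V'$ consists of the vertices of $V'$ with no neighbor in $Z\cap V$. Thus $Z\cap V$ determines $Z$.

Every $z\in Z\cap V$ has a private neighbor $\pi(z)'\in V'$ with respect to $Z$. The map $\pi\colon Z\cap V\to V$ is injective, and no vertex of $Z\cap V$ other than $z$ is adjacent to $\pi(z)$ in $R$. Lemma~\ref{lem:ramsey}(ii) gives $|Z\cap V|<\beta$.
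\end{proof}

Call a node of the tree \emph{touched} if some test of $Y$ is below it.

\begin{claim}\label{cl:Y}
At most $\kappa$ nodes are touched. In particular, there are at most $(n+1)^\kappa$ possibilities for $Y$.
\end{claim}

\begin{proof}
Let $p$ be an internal node other than the root, and let $U$ be the set of its touched children. We show that $|U|<\beta$. We may assume that $|U|\geq2$. For each $g\in U$, choose a test $y_g\in Y$ below $g$, and a private neighbor $e_g$ of $y_g$ with respect to $D$. By Claim~\ref{cl:Z}, $e_g$ is a test. At least two tests of $Y$ are below $p$, so $e_g$ is below $p$ by~$(\ast)$. Let $\pi(g)$ be the child of $p$ that has $e_g$ below it.

Since $e_g\in N[y_g]$, the vertex $\pi(g)$ is equal or adjacent to $g$ in $R_p$. It is not adjacent to any $h\in U\setminus\{g\}$, as otherwise $y_h$ would dominate $e_g$. If $\pi(g)=\pi(h)$ for two distinct $g,h\in U$, then this vertex is adjacent to neither $g$ nor $h$, so it is equal to both, which is impossible. Hence $\pi$ is injective, and Lemma~\ref{lem:ramsey}(ii) gives $|U|<\beta$.

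The number of touched nodes is therefore at most $1+d(1+\beta+\dots+\beta^{d+2})\leq\kappa$. The elements of $Y$ are the touched leaves, so $|Y|\leq\kappa$.
\end{proof}

\begin{claim}\label{cl:X}
There is a set $X^*\subseteq X$ that dominates $C\setminus N[Y]$ and belongs to a family of at most $4^\kappa q^{2k}$ sets that depends only on $Y$.
\end{claim}

\begin{proof}
As $D$ is dominating, $X$ meets every test outside $N[Y]$. If $Y=\emptyset$, then by Lemma~\ref{lem:sat}(ii) we can take $X^*$ of the form $\bigcup_{i=1}^kB(i,u_i,y_i)$. There are at most $q^{2k}$ such sets, and each of them dominates $C$ by Lemma~\ref{lem:cert}.

Suppose that $Y\neq\emptyset$, and let $I$ be the first touched group. The graph at the root is complete, so every test outside $N[Y]$ is below $I$. Call a node \emph{intact} if no test below it belongs to $N[Y]$. For a touched node $p$ that is a block or a prefix, let $L(p)$ be the set of labels of its intact children. All these notions depend only on $Y$. We define $X^*$ as the union of:
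\begin{enumerate}[(a)]
\item one $i$-certificate contained in $X$, for each block $i\in I$ for which there is one;
\item the labels of touched prefixes that belong to $X$;
\item the sets $L(p)$ that are contained in $X$.
\end{enumerate}
Clearly $X^*\subseteq X$. There are at most $(q^d+q^2+1)^{k/d}\leq q^{2k}$ choices for~(a). By Claim~\ref{cl:Y}, there are at most $2^\kappa$ choices for each of (b) and~(c).

It remains to prove that $X^*$ meets every test $e\notin N[Y]$. Let $i\in I$ be the block of $e$. If $X$ contains an $i$-certificate, we are done by (a) and Lemma~\ref{lem:cert}(i). Assume that it does not. Then
\begin{equation}\label{eq:intact}
\text{$X$ meets every intact node in the subtree of $i$.}
\end{equation}
Indeed, if $X$ avoided such a node, then by Lemma~\ref{lem:cert}(ii) it would avoid a test below this node, and $D$ would not dominate that test. In particular, the node $i$, which is the empty prefix, is not intact.

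The leaf $e$ is not touched, because $e\notin Y$. Let $h$ be the first node on the path from $i$ to $e$ that is not touched. No test of $Y$ is below $h$, and none is adjacent to $e$, so $h$ is intact by~$(\ast)$. Hence $h\neq i$, and the parent $p$ of $h$ is a touched node in the subtree of $i$.

If $X$ meets $p$, then it contains the label of a touched prefix of $e$, and $X^*$ meets $e$ by~(b). If $X$ avoids $p$, then by~\eqref{eq:intact} it contains the label of every intact child of $p$. In this case $L(p)\subseteq X^*$ by~(c). The label of $h$ belongs to $L(p)$ and is an entry of $e$, so $X^*$ meets $e$ again.
\end{proof}

The set $Z\cup Y\cup X^*$ is contained in $D$ and dominates $G$. By minimality, it is equal to $D$. The lemma follows by multiplying the bounds of the three claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The construction time and the order of $G$ were bounded above, and $G$ is $K_{t(c,d)}$-free by Lemma~\ref{lem:free}. Item~(i) follows from Lemma~\ref{lem:detect}. Item~(ii) follows from Lemma~\ref{lem:count}: the first three factors there are $2^{o(s)}$ by~\eqref{eq:kappa}, and the last one is given by~\eqref{eq:sizes}.
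\end{proof}

\section{Lower bounds for \texorpdfstring{$K_t$}{Kt}-free graphs and variants}\label{sec:lower}

\subsection{Forbidding \texorpdfstring{$K_t$}{Kt}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ and $\delta$ be given by Hypothesis~\ref{hyp}. We may assume that $\delta$ is rational, and we set $\gamma=\delta/10$. For large $t$, let $d$ be the largest integer with $t(c,d)\leq t$. As $d$ grows, $\log t(c,d)=(2+o(1))\,d\log d$, and hence $\log t/\log\log t=(2+o(1))\,d$. So for all large $t$ we have
\[
\gamma\log t/\log\log t\leq\delta d/4.
\]
Fix such a $t$, and suppose that an algorithm \texttt{A} runs within the time stated in the theorem.

Let $\varphi$ be a formula with $s$ variables and at most $s^c$ clauses. Bounded values of $s$ can be handled by exhaustive search, so assume that $s$ is large. We build the graph $G$ of Theorem~\ref{thm:reduction}. It is $K_t$-free, and $n^{1/t}\leq n^{1/r}\leq\sqrt s$. If $\varphi$ is unsatisfiable, then \texttt{A} halts on $G$ within
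\[
O\Big(2^{\sqrt s}\cdot\big(2^{2s/d+o(s)}\big)^{\delta d/4}\Big)=2^{\delta s/2+o(s)}
\]
steps. We run \texttt{A} on $G$ for $2^{\lceil3\delta s/4\rceil}$ steps. If it has not halted by then, $\varphi$ is satisfiable. If it has, we hold the list $\D(G)$, and we decide satisfiability by Theorem~\ref{thm:reduction}(i). The whole procedure takes time $O(2^{\delta s})$, which contradicts Hypothesis~\ref{hyp}.

Finally, polynomial delay implies total time $Q\cdot\poly(n)$. This is within the excluded bound as soon as $\gamma\log t/\log\log t\geq1$.
\end{proof}

The same argument has consequences for explicit values of $t$. For example, take $d=3$. If \DomEnum{} has a polynomial delay algorithm in $K_t$-free graphs for $t=6(60c+20)^5$, then satisfiability of formulas with $s^c$ clauses can be decided in time $2^{2s/3+o(s)}$.

\subsection{Forbidding an arbitrary graph}

\begin{proof}[Proof of Corollary~\ref{cor:H}]
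If $H$ is co-bipartite, then it contains $K_t$. Every $K_t$-free graph is then $H$-free, and Theorem~\ref{thm:main} applies.

Otherwise, every co-bipartite graph is $H$-free. In this case we replace $G$ with the co-bipartite graph $G^\circ$ given by the construction of~\cite{KLMN}. It consists of two cliques $V\cup\{w\}$ and $C$, where $w$ is a new vertex, together with the edges from every test to its entries. Its order is at most that of $G$.

Every $D\in\D(G^\circ)$ has a vertex in $V\cup\{w\}$, since it dominates $w$. If $D$ also contains a test, then $|D|=2$. If it does not, then $D\cap V$ meets every test. Conversely, every subset of $V$ that meets every test dominates $G^\circ$. By Lemma~\ref{lem:sat}(i), Lemma~\ref{lem:detect} therefore holds for $G^\circ$.

If $\varphi$ is unsatisfiable, then by Lemma~\ref{lem:sat}(ii) and minimality, every $D\in\D(G^\circ)$ without a test has the form $\bigcup_iB(i,u_i,y_i)$. Thus $|\D(G^\circ)|\leq|V(G^\circ)|^2+q^{2k}$. So $G^\circ$ satisfies both items of Theorem~\ref{thm:reduction}, and the proof of Theorem~\ref{thm:main} applies unchanged.
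\end{proof}

\section{Technique limitations}\label{sec:limits}

\subsection{Small cliques}

Our proof does not reach small values of $t$, and the threshold in Theorem~\ref{thm:main} depends on the constants $c$ and $\delta$ of Hypothesis~\ref{hyp}. Better Ramsey graphs would not remove this dependence. The count in Lemma~\ref{lem:count} needs $\beta<s$. By Lemma~\ref{lem:ramsey}(ii) applied to the identity map, $R$ then has no independent set of size $s$. As $R$ has at least $s^{cd}$ vertices, Ramsey's theorem forces $\omega(R)\geq cd$. For the same reason, the chromatic number of $G$ is unbounded, so the construction says nothing about bipartite graphs.

\subsection{The choice of hypothesis}

For fixed $t$, the reduction shrinks the exponent $s$ by a constant factor only. This is why we assume a truly exponential lower bound for satisfiability. One should not expect more from a reduction of this kind. If Theorem~\ref{thm:reduction} held for every $c$ with a value of $t$ depending only on $c$, and with $2^{o(s)}$ in item~(ii), then Theorem~\ref{thm:algo} would itself refute Hypothesis~\ref{hyp}.

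\section{Perspectives for further research}\label{sec:concl}

Let $\lambda(t)$ be the infimum of the numbers $\lambda$ such that \DomEnum{} can be solved in $K_t$-free graphs in time $Q^\lambda\cdot\poly(n)$, where the polynomial may depend on $t$. We have shown that
\[
\Omega(\log t/\log\log t)\leq\lambda(t)\leq t-1,
\]
where the lower bound assumes Hypothesis~\ref{hyp}. The true order of growth remains open. In our construction, the loss comes from the fact that clique numbers multiply along the levels of the tree.

It would also be interesting to know the smallest $t$ for which polynomial delay fails. The question of~\cite{BDHPR} is not settled here for triangle-free, paw-free or diamond-free graphs. By Corollary~\ref{cor:H}, and under the same hypothesis, a full classification of the graphs $H$ that allow polynomial delay now requires only finitely many cases to be decided.

\begin{thebibliography}{99}

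\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{BDHPR} M.~Bonamy, O.~Defrain, M.~Heinrich, M.~Pilipczuk, and J.-F. Raymond. Enumerating minimal dominating sets in $K_t$-free graphs and variants. \emph{ACM Transactions on Algorithms}, 16(3), 2020. arXiv:1810.00789.

\bibitem{EGM} T.~Eiter, G.~Gottlob, and K.~Makino. New results on monotone dualization and generating hypergraph transversals. \emph{SIAM Journal on Computing}, 32(2):514--537, 2003.

\bibitem{FK} M.~L. Fredman and L.~Khachiyan. On the complexity of dualization of monotone disjunctive normal forms. \emph{Journal of Algorithms}, 21(3):618--628, 1996.

\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{Journal of Computer and System Sciences}, 62(2):367--375, 2001.

\bibitem{JYP} D.~S. Johnson, M.~Yannakakis, and C.~H. Papadimitriou. On generating all maximal independent sets. \emph{Information Processing Letters}, 27(3):119--123, 1988.

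\bibitem{KLMN} M.~M. Kant\'e, V.~Limouzy, A.~Mary, and L.~Nourine. On the enumeration of minimal dominating sets and related notions. \emph{SIAM Journal on Discrete Mathematics}, 28(4):1916--1929, 2014.

\bibitem{KLMNU} M.~M. Kant\'e, V.~Limouzy, A.~Mary, L.~Nourine, and T.~Uno. A polynomial delay algorithm for enumerating minimal dominating sets in chordal graphs. In \emph{WG 2015}, pages 138--153. arXiv:1407.2036.

\bibitem{KS} D.~J. Kavvadias and E.~C. Stavropoulos. An efficient algorithm for the transversal hypergraph generation. \emph{Journal of Graph Algorithms and Applications}, 9(2):239--264, 2005.

\bibitem{KKW} Y.~Kobayashi, K.~Kurita, and K.~Wasa. An ETH-based quasipolynomial lower bound for Dualization. arXiv:2610.11473, 2026.

\bibitem{LMS} D.~Lokshtanov, D.~Marx, and S.~Saurabh. Slightly superexponential parameterized problems. \emph{SIAM Journal on Computing}, 47(3):675--702, 2018.

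\bibitem{Mary} A.~Mary. Lower bounds for minimal-transversal enumeration of bounded-dimension hypergraphs and the maximum minimal hitting set problem. arXiv:2610.28012, 2026.

\bibitem{SH} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem{Dual26} Monotone Boolean duality testing in $N^{O(\sqrt{\log N/\log\log N})}$ time. Preprint, arXiv:2612.11633, 2026.

\bibitem{MU} K.~Murakami and T.~Uno. Efficient algorithms for dualizing large-scale hypergraphs. \emph{Discrete Applied Mathematics}, 170:83--94, 2014.

\bibitem{OpenAI} OpenAI. The Exponential Time Hypothesis is false. Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem{TIAS} S.~Tsukiyama, M.~Ide, H.~Ariyoshi, and I.~Shirakawa. A new algorithm for generating all the maximal independent sets. \emph{SIAM Journal on Computing}, 6(3):505--517, 1977.

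\end{thebibliography}

\end{document}
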